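# Measure propagation at a Neumann boundary: observability and stabilization of waves with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Bardos, Lebeau, and Rauch derives observability and uniform stabilization of waves from the geometric control condition. For a $\mathscr C^1$-metric and a $\mathscr C^2$-boundary, Burq, Dehman, and Le Rousseau obtained observability under the Dirichlet condition. They use a transport equation whose source term is a *nonnegative* measure, generated by the normal derivative of the waves. Neumann waves have no bounded trace that could generate such a measure. We construct it from the interior measure instead and prove that it is nonnegative. This yields, at the same regularity, interior and boundary observability of Neumann waves and exponential stabilization by a boundary feedback. We also show that Neumann observability fails for rougher boundaries. There is a planar domain of class $\mathscr C^{1,\alpha}$ for all $\alpha<2/3$ in which waves stay concentrated near one boundary point, although all rays leave its neighborhood.

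## 1. Introduction

Consider the waves on a compact Riemannian manifold $\mathcal M$ that obey either the Neumann condition or its dissipative version,
$$
\partial_{\mathsf n}u=0\qquad\text{or}\qquad \partial_{\mathsf n}u+a\,\partial_tu=0,\quad a\ge0. \tag{1.1}
$$
In the first case one wishes to recover the energy from a partial measurement. In the second case one wishes the energy to decay exponentially. For smooth data, C. Bardos, G. Lebeau, and J. Rauch [2] proved that both properties follow from the geometric control condition (GCC):

*all rays of geometric optics meet the region where waves are measured or damped.*

Proofs based on microlocal measures can be found in [9, 10, 16]. The subject of this article is the regularity that such a result requires.

For the Dirichlet condition much is known. N. Burq [5] treated $\mathscr C^2$-metrics and $\mathscr C^3$-boundaries. N. Burq, B. Dehman, and J. Le Rousseau [6, 7, 8] reached $\mathscr C^1$-metrics and $\mathscr C^2$-boundaries, where the Hamiltonian vector field $\mathrm H_p$ is only continuous and rays may branch. Their key idea is that positivity can replace the flow. Suppose a measure $\mu\geq0$ solves the equation of P. Gérard and É. Leichtnam [13],
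$$
{}^t\mathrm H_p\,\mu=-\int\frac{\delta_{\varrho^+}-\delta_{\varrho^-}}{\zeta^+-\zeta^-}\,d\nu(\varrho), \tag{1.2}
$$
with a boundary measure $\nu\ge0$. Then test functions with a sign produce chains of points in $\operatorname{supp}\mu$, and these chains converge to rays [8]. S. Ben Said [3] has begun to extend this program to other boundary conditions, with an interior observability result for a Klein–Gordon equation under an energy-preserving condition. Rough coefficients can also be handled by multipliers, at the price of geometric assumptions stronger than the GCC; see [12] for recent work. To our knowledge, the theorem of [2] for the conditions (1.1) had remained open in the setting of [7, 8].

The obstacle lies in $\nu$. For Dirichlet waves of frequency $1/h$, the trace $h\partial_{\mathsf n}u$ is bounded in $L^2$, and $\nu$ is its semiclassical measure. Its sign is thus automatic. For Neumann waves the trace of $u$ can be as large as $h^{-1/3}$ [18], and the boundary term in Rellich's identity has no sign.

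However, the argument of [8] does not depend on where $\nu$ comes from. We therefore *define* $\nu$ as the normal momentum that $\mu$ exchanges with the boundary. It is the sum of a nonnegative flux and of a term carried by the glancing set, which has the wrong sign exactly at diffractive points. The heart of the proof is to show that $\mu$ has no mass there. We use a multiplier that vanishes on the boundary and varies at the scale $h^{2/3}$. This reverses the logic of the Dirichlet case, where the absence of diffractive mass is deduced from the sign of $\nu$; see [9] and [8, Proposition 3.5]. The device of avoiding traces by testing the weak formulation with tangential operators is borrowed from the smooth theory [10, 19].

### 1.1. The role of the boundary regularity

Large traces make Neumann waves sensitive to the roughness of the boundary. We show that a corrugation of wavelength comparable to $h$, with slope slightly larger than $h^{2/3}$, stops a whispering gallery wave. Hence the GCC does not imply Neumann observability in $\mathscr C^{1,\alpha}$-domains for $\alpha<2/3$, even for the Euclidean metric. The mechanism is a Bragg reflection whose coupling changes sign, as for the zero mode of R. Jackiw and C. Rebbi [14]. Resonant oscillations of the *coefficients* were used to defeat observability by C. Castro and E. Zuazua [11].

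### 1.2. Outline and notation

Section 2 recalls the geometry and the results of [8] that we use. Our results are stated in Section 3. Equation (1.2) is derived in Sections 4 and 5, and applied in Section 6. The counterexample is built in Section 7.

Repeated indices are summed and $D=-i\partial$. We fix an even function $\chi\in\mathscr C_c^\infty(\mathbb R)$, nonincreasing on $\mathbb R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

## 2. Geometrical setting

Throughout Sections 2 to 6, $\mathcal M$ is a compact connected $\mathscr C^2$-manifold of dimension $d$ with boundary, $g$ is a $\mathscr C^1$-metric, and $\kappa>0$ is a $\mathscr C^1$-function. Set $A=\kappa^{-1}\operatorname{div}_g(\kappa\nabla_g)$. Integrals on $\mathcal M$ and $\partial\mathcal M$ are taken with respect to $\kappa$ times the Riemannian measures, and $\partial_{\mathsf n}$ is the outward normal derivative. We extend $g$ and $\kappa$ to a slightly larger manifold $\hat{\mathcal M}$, and set $\mathcal L=\mathbb R\times\mathcal M$ and $\hat{\mathcal L}=\mathbb R\times\hat{\mathcal M}$.

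### 2.1. Local coordinates

By [8, Proposition 2.1], each boundary point has $\mathscr C^2$-coordinates $(x',z)$ in which $\mathcal M=\{z\ge0\}$ and $\partial_z$ is the unit inward normal on $\{z=0\}$. Set $y=(t,x')$, and denote by $\Xi=(\eta,\zeta)$ the variables dual to $(y,z)$, with $\eta=(\tau,\xi')$. Indices $m,n$ run over all coordinates, and $j,k$ over those of $y$. The wave symbol is
$$
p=-\tau^2+|\xi|_x^2=G^{mn}\Xi_m\Xi_n,\qquad G\in\mathscr C^1,\qquad G^{zz}=1+O(z),\quad G^{zj}=O(z). \tag{2.1}
$$
With $J=\kappa(\det g)^{1/2}$ one has $\partial_t^2-A=J^{-1}D_mJG^{mn}D_n$.

### 2.2. Generalized bicharacteristics

The boundary part of $\operatorname{Char}p$ consists of the hyperbolic set $\mathcal H=\{z=p=0,\ \zeta\ne0\}$ and the glancing set $\mathcal G=\{z=p=\zeta=0\}$. On $\mathcal G$ one has $\mathrm H_p^2z=2\mathrm H_p\zeta=-2\partial_zp$. The diffractive set $\mathcal G^{\rm d}$ and the gliding set $\mathcal G^{\rm g}$ are the parts of $\mathcal G$ where this quantity is positive and negative, respectively.

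For $\varrho=(y,\eta)\in T^*\partial\mathcal L$ with $p(y,0,\eta,0)\le0$, denote by $\varrho^\pm=(y,0,\eta,\zeta^\pm)$, with $\pm\zeta^\pm\ge0$, the points of $\operatorname{Char}p$ above $\varrho$. We also view $\mathcal G$ as a subset of $T^*\partial\mathcal L$.

A *generalized bicharacteristic* [8, Definition 2.8] is a curve in $\operatorname{Char}p\cap T^*\mathcal L$, defined on $\mathbb R$ minus a discrete set, with the following properties.

- It avoids $\mathcal H$ and is differentiable. Its derivative is $\mathrm H_p$, except on $\mathcal G^{\rm g}$, where it is $\mathrm H_p-(\mathrm H_p\zeta)\partial_\zeta$.
- Near an excluded parameter it lies above the interior, and it jumps from a hyperbolic point $\varrho^-$ to $\varrho^+$.

The points $\varrho^\pm$ are counted as points of the curve.

A boundary point of $\operatorname{Char}p$ is *nondiffractive* if no integral curve of $\mathrm H_p$ through it stays in $T^*\mathcal L$ for all small parameters of both signs. Hyperbolic and gliding points are nondiffractive.

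### 2.3. Support propagation

Equation (1.2) means that, for every test function $q$,
$$
\int \mathrm H_pq\,d\mu=-\int\frac{q(\varrho^+)-q(\varrho^-)}{\zeta^+-\zeta^-}\,d\nu(\varrho). \tag{2.2}
$$
Here $\nu$ is carried by $\{p(y,0,\eta,0)\le0\}$, and the quotient is $\partial_\zeta q$ on $\mathcal G$. This equation does not depend on the coordinates [8, Section 5].

**Theorem 2.1** ([8, Theorems 3.4 and 4.1]).

1. *Suppose $\mu$ is a nonnegative measure on $T^*\hat{\mathcal L}$, supported in $\operatorname{Char}p\cap T^*\mathcal L\setminus0$, that solves (2.2) with $\nu\ge0$. Then $\operatorname{supp}\mu$ is a union of generalized bicharacteristics.*
2. *Suppose $X$ is a continuous vector field on an open set, $\mu\ge0$, and ${}^tX\mu=0$. Then $\operatorname{supp}\mu$ is a union of maximal integral curves of $X$.*

## 3. Main results and open questions

The energy of a wave is $E(u)(t)=\|\nabla_gu(t)\|^2_{L^2}+\|\partial_tu(t)\|^2_{L^2}$.

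**Definition 3.1.** Suppose $\omega\subset\mathcal M$ and $\Gamma\subset\partial\mathcal M$ are relatively open and not both empty. They fulfill the *GCC in time $T_0$* if every generalized bicharacteristic with $\tau\neq0$ contains a point above $(0,T_0)\times\omega$ or a nondiffractive point above $(0,T_0)\times\Gamma$.

**Theorem 3.2** (observability). *Suppose $(\omega,\Gamma)$ fulfills the GCC in time $T_0$, and $T>T_0$. There exists $C>0$ such that every finite energy solution of $\partial_t^2u=Au$, $\partial_{\mathsf n}u=0$, satisfies*
$$
E(u)\le C\Big(\|\partial_tu\|^2_{L^2((0,T)\times\omega)}+\|\partial_tu\|^2_{L^2((0,T)\times\Gamma)}\Big). \tag{3.1}
$$

The trace of $\partial_tu$ is a distribution, and the last norm is $+\infty$ if it is not in $L^2$.

**Theorem 3.3** (stabilization). *Suppose $c\ge0$ is continuous on $\mathcal M$, $a\ge0$ is Lipschitz on $\partial\mathcal M$, and $(\{c>0\},\{a>0\})$ fulfills the GCC in some time. There exist $C,\gamma>0$ such that every finite energy solution of*
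$$
\partial_t^2u-Au+c\,\partial_tu=0,\qquad \partial_{\mathsf n}u+a\,\partial_tu=0,
$$
*satisfies $E(u)(t)\le Ce^{-\gamma t}E(u)(0)$ for $t\geq0$.*

Both results follow from a statement on sequences $u_h\in H^2_{\rm loc}(\mathcal L)$, $h\to0$, of the following type.

**Assumption 3.4.** The function $a\ge0$ is Lipschitz, possibly zero, and

1. $u_h$ is bounded in $L^\infty(\mathbb R;L^2(\mathcal M))$, with time frequencies in $\{1/2\le h|\tau|\le2\}$;
2. $h^2(\partial_t^2-A)u_h=o(h)$ in $L^\infty(\mathbb R;L^2(\mathcal M))$;
3. $h\partial_{\mathsf n}u_h+iau_h=0$, and $\sqrt a\,u_h\to0$ in $L^2_{\rm loc}(\partial\mathcal L)$.

Denote extension by zero to $\hat{\mathcal L}$ by an underline. Up to a subsequence, $\underline u_h$ has a semiclassical measure $\mu\ge0$ on $T^*\hat{\mathcal L}$; see [13], and [7] for $\mathscr C^2$-manifolds. In a chart, $(q(y,z,hD)\underline u_h,\underline u_h)_{L^2(dydz)}\to\int qJ^{-1}d\mu$ for $q\in\mathscr C_c^\infty$.

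**Theorem 3.5** (transport equation). *Under Assumption 3.4, $\mu$ is supported in $\operatorname{Char}p\cap T^*\mathcal L\cap\{1/2\le|\tau|\le2\}$ and has no mass on $\mathcal H\cup\mathcal G^{\rm d}$. It solves (2.2) with a nonnegative measure $\nu$. If moreover $u_h\to0$ in $L^2_{\rm loc}(W)$ for an open set $W\subset\partial\mathcal L$, then $\nu$ vanishes above $W$.*

Our last result concerns the Euclidean Neumann Laplacian $\Delta_{\rm N}$.

**Theorem 3.6** (rough boundary). *There exist a bounded star-shaped domain $\Omega\subset\mathbb R^2$ and a point $x_0\in\partial\Omega$ with the following properties. The boundary is $\mathscr C^\infty$ away from $x_0$, and $\mathscr C^{1,\alpha}$ for all $\alpha<2/3$. There are $\lambda_k\to\infty$ and $u_k\in H^1(\Omega)$ with $\|u_k\|_{L^2}=1$, whose supports shrink to $x_0$, such that*
$$
\big\|(\sqrt{-\Delta_{\rm N}}-\lambda_k)u_k\big\|_{L^2}\to0 .
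$$
*Consequently, (3.1) with $\Gamma=\emptyset$ and $\omega=\Omega\setminus\overline B(x_0,r)$ fails for all $r>0$ and all $T>0$.*

**Remark 3.7.** For small $r$, all rays meet this set $\omega$. Call a ray any unit speed curve in $\overline\Omega$ with $\ddot x=N(x)\Lambda$, where $N$ is the inward normal and $\Lambda\ge0$ is a measure carried by the contact times. This includes reflected and gliding rays.

Suppose $|N-e|\le1/10$ on $\partial\Omega\cap\overline B(x_0,r)$, with $e=N(x_0)$. While a ray stays in this ball, $\dot x\cdot e$ is nondecreasing, so $\Lambda$ has mass at most $20/9$. Hence $\dot x\cdot e^\perp$ varies by less than $1/4$. Either $|\dot x\cdot e^\perp|\ge1/4$ throughout, with a fixed sign, or $|\dot x\cdot e|\ge1/2$ throughout, with at most one change of sign. In both cases the stay lasts at most $8r$.

These results leave a gap that we do not close:

*Does the GCC imply Neumann observability in $\mathscr C^{1,\alpha}$-domains for $2/3\le\alpha\le1$?*

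## 4. The semiclassical measure up to the boundary

In this section and the next, Assumption 3.4 holds and we work in the coordinates of Section 2.1. Integrals of functions are over $\{z>0\}$ with respect to $dy\,dz$, and $w|_0$ is the trace on $z=0$. We extract a subsequence such that $|h\nabla_g u_h|^2$ converges weakly as a measure.

The $H^2$-estimate for the Neumann problem, with $\|au\|_{H^{1/2}(\partial\mathcal M)}\lesssim\|u\|_{H^1}$, shows that
$$
(hD)^\alpha u_h\ \text{ is bounded in }L^2_{\rm loc}(\mathcal L)\text{ for }|\alpha|\le2 . \tag{4.1}
$$
In particular $u_h|_0=O(h^{-1/2})$ in $L^2_{\rm loc}$.

Suppose $q(y,z,\eta)$ is a smooth compactly supported symbol and $Q=q(y,z,hD_y)$. For compactly supported $b$, one has in operator norm on $L^2$
$$
[Q,b]=O(h^\theta)\ \text{ if }b\in\mathscr C^{0,\theta},\qquad
[Q,b]=\frac hi\,\partial_{y_j}b\;(\partial_{\eta_j}q)(y,z,hD_y)+o(h)\ \text{ if }b\in\mathscr C^1. \tag{4.2}
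$$
Indeed, the kernel of the commutator is $h^{-d}K(y,z,(y-y')/h)\,(b(y',z)-b(y,z))$, with $K$ rapidly decreasing in its last argument. Taylor's formula and Schur's lemma give (4.2). The same holds for symbols in all the variables.

### 4.1. A Rellich identity

Take a cutoff $\psi=\psi_0(y)\chi(z/\delta_0)$ supported in the chart. We use localized functions of two types:
$$
w=\psi u_h\qquad\text{or}\qquad w=\psi_1(y)\psi_2(hD_y)(\psi u_h). \tag{4.3}
$$
Here $\psi_1,\psi_2\in\mathscr C_c^\infty(\mathbb R^d)$ are real and $\psi_0=1$ near $\operatorname{supp}\psi_1$. By (4.1), (4.2), and Assumption 3.4,
$$
-h^2\partial_mG^{mn}\partial_nw=hF,\qquad \|F\|_{L^2}=O(1),\qquad \|h\partial_zw|_0\|_{L^2}\to0. \tag{4.4}
$$

**Lemma 4.1.** *For any smooth real function $f(z)$,*
$$
\begin{aligned}
2\operatorname{Re}\int F\big(fh\partial_z\bar w+\tfrac h2f'\bar w\big)
={}&2\operatorname{Re}\int f'G^{zm}h\partial_mw\,h\partial_z\bar w-\int f\,\partial_zG^{mn}h\partial_mw\,h\partial_n\bar w\\
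&+h\operatorname{Re}\int f''G^{zm}h\partial_mw\,\bar w+hf'(0)\operatorname{Re}\int_{z=0}h\partial_zw\,\bar w\\
&+f(0)\int_{z=0}\big(|h\partial_zw|^2-G^{jk}h\partial_jw\,h\partial_k\bar w\big).
\end{aligned}\tag{4.5}
$$

*Proof.* For $\phi\in H^1$, Green's formula gives
$$
\int hF\bar\phi=\int G^{mn}h\partial_mw\,h\partial_n\bar\phi+\int_{z=0}h^2\partial_zw\,\bar\phi .
$$
Take $\phi=f\partial_zw+\frac12f'w$ and twice the real part. Then integrate the term $fG^{mn}\partial_z(h\partial_mw\,h\partial_n\bar w)$ by parts. The two terms $f'G^{mn}h\partial_mw\,h\partial_n\bar w$ cancel. ∎

### 4.2. Absence of normal oscillations at the boundary

Below, $R$ stands for any quantity such that $\lim_{\delta\to0}\limsup_{h\to0}|R|=0$.

**Lemma 4.2.** *For $w$ as in (4.3), one has $\|h\partial_zw\|_{L^2(z<2\delta)}=R$ and $h\|w|_0\|^2_{L^2}\to0$.*

*Proof.* It suffices to treat $w=\psi u_h$. Use (4.5) with $f=z\chi(z/\delta)$. Then $f=O(\delta)$, $f'=1$ for $z<\delta$, and $f'=O(1)$. The boundary term is $O(h^{1/2})$ and the term with $f''$ is $O(h/\delta)$. With (2.1) this gives
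$$
\limsup_{h\to0}\|h\partial_zw\|^2_{L^2(z<\delta)}\lesssim\delta+\limsup_{h\to0}\|h\partial_zw\|^2_{L^2(\delta<z<2\delta)} .
$$
The last term is bounded by the mass of a fixed finite measure on $\{\delta\le z\le2\delta\}$, so it tends to $0$ with $\delta$. The second claim follows from
$$
h\|w|_0\|^2\lesssim\|w\|\,\|h\partial_zw\|_{L^2(z<\delta)}+h\delta^{-1}\|w\|^2. \qquad ∎
$$

For $|\alpha|\le2$, the difference $(hD)^\alpha\underline w-\underline{(hD)^\alpha w}$ is made of semiclassical derivatives of $hw|_0\otimes\delta_{z=0}$ and $h(h\partial_zw)|_0\otimes\delta_{z=0}$. By Lemma 4.2 and (4.4), it tends to zero in the semiclassical space $H_h^{-2}$. Hence, locally, for $b$ continuous and $|\alpha|\le2$, $|\beta|\le1$,
$$
\big(b\,q(y,z,hD)\,\underline{(hD)^\alpha u_h},\ \underline{(hD)^\beta u_h}\big)\longrightarrow\int b\,q\,\Xi^{\alpha+\beta}J^{-1}d\mu . \tag{4.6}
$$
Extension by zero is bounded from $H^1_h$ to $H^{1/4}_h$. The second entry in (4.6) thus loses no mass at $|\Xi|=\infty$, and (4.6) also holds for symbols that do not depend on $\zeta$, or on $\Xi$.

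Since $G^{mn}hD_mhD_nu_h\to0$, formula (4.6) gives $p\mu=0$. The localization in $\tau$ follows from Assumption 3.4(1), so $\Xi$ is bounded on $\operatorname{supp}\mu$. Finally, Lemma 4.2 gives $\int_{z=0}\zeta^2d\mu=0$. In other words,
$$
\mu(\mathcal H)=0,\quad\text{and the restriction of }\mu\text{ to }\{z=0\}\text{ is carried by }\mathcal G. \tag{4.7}
$$

### 4.3. Interior and tangential test functions

**Proposition 4.3.** *One has $\int\mathrm H_pq\,d\mu=0$ if $q\in\mathscr C^1_c$ is supported above the interior, or if $q=q(y,z,\eta)$ is a $\mathscr C_c^1$-function independent of $\zeta$.*

*Proof.* By density we may take $q$ smooth. Let $Q$ be its quantization, composed with a cutoff in the chart, and set
$$
\mathfrak b(u,\phi)=\int JG^{mn}hD_mu\,\overline{hD_n\phi}.
$$
For $\phi$ bounded in $L^2$, the equation reads $\mathfrak b(u_h,\phi)=o(h)-ih\int_{z=0}Jau_h\bar\phi$.

Take $\phi=Qu_h$ or $\phi=Q^*u_h$. Since $\sqrt a\in\mathscr C^{0,1/2}$, (4.2) gives
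$$
\|\sqrt a\,\phi|_0\|\lesssim\|\sqrt a\,u_h|_0\|+h^{1/2}\|u_h|_0\|=O(1).
$$
As $\sqrt a\,u_h|_0\to0$, the boundary integral tends to zero. Thus $\mathfrak b(u_h,Q^*u_h)-\mathfrak b(Qu_h,u_h)=o(h)$.

On the other hand, $[hD_m,Q]=\frac hiQ_m$, where $Q_m$ has principal symbol $\partial_mq$. The same difference therefore equals
$$
\big([Q,JG^{mn}]hD_mu_h,hD_nu_h\big)-\tfrac hi\big(Q_nJG^{mn}hD_mu_h,u_h\big)-\tfrac hi\big(JG^{mn}Q_mu_h,hD_nu_h\big).
$$
By (4.2) and (4.6), this is $-\frac hi\int(\mathrm H_{Jp}q)J^{-1}d\mu+o(h)$. It remains to note that $\mathrm H_{Jp}=J\mathrm H_p$ on $\operatorname{Char}p$. ∎

## 5. Construction and positivity of the boundary measure

This section completes the proof of Theorem 3.5.

### 5.1. The flux measure

For $q=q(y,z,\eta)\in\mathscr C_c^1$, set $L(q)=\int\mathrm H_p(q\zeta)\,d\mu$. By Proposition 4.3, $L(q)=L(q\chi(z/\delta))$. Since $\mathrm H_pz=2\zeta+O(z)$,
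$$
L(q)=\int\chi(z/\delta)\,\mathrm H_p(q\zeta)\,d\mu-\frac2\delta\int|\chi'(z/\delta)|\,\zeta^2q\,d\mu+O\big(\mu(\operatorname{supp}q\cap\{\delta\le z\le2\delta\})\big).
$$
Let $\delta\to0$ and use (4.7). One obtains
$$
L(q)=\int_{\mathcal G}q\,\mathrm H_p\zeta\,d\mu-\nu_0(q),\qquad
\nu_0(q)=\lim_{\delta\to0}\frac2\delta\int|\chi'(z/\delta)|\,\zeta^2q\,d\mu, \tag{5.1}
$$
and the limit exists. The functional $\nu_0$ is nonnegative, and it vanishes if $q|_0=0$. It is therefore a nonnegative Radon measure in the variables $(y,\eta)$. Since $\mu$ is carried by $\operatorname{Char}p$, the measure $\nu_0$ is carried by $\{p(y,0,\eta,0)\le0\}$. Define
$$
\nu=\nu_0-(\mathrm H_p\zeta)\,\mathbf 1_{\mathcal G}\,\mu,\qquad\text{so that}\qquad L(q)=-\int q|_0\,d\nu. \tag{5.2}
$$

We claim that (2.2) holds with this measure. Suppose first that $q$ is a polynomial in $\zeta$ with $\mathscr C_c^1$-coefficients. Euclidean division gives $q=q_0+q_1\zeta+q_2p$, where $q_0,q_1,q_2$ are $\mathscr C^1$ and $q_0,q_1$ do not depend on $\zeta$. The term $q_2p$ contributes to neither side of (2.2). Proposition 4.3 and (5.2) show that both sides equal $-\int q_1|_0\,d\nu$. The general case follows by approximation in $\mathscr C^1$ on compact sets.

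Equation (2.2) determines $\nu$, so the measures obtained in different charts agree.

### 5.2. Diffractive points

By (5.2), $\nu\ge0$ as soon as $\mu(\mathcal G^{\rm d})=0$. The latter property is an immediate consequence of the next two lemmas.

**Lemma 5.1.** *One has $\nu_0(\mathcal G)=0$.*

**Lemma 5.2.** *Each point of $\mathcal G^{\rm d}$ has a neighborhood in $T^*\partial\mathcal L$ on which $\mathbf 1_{\mathcal G}\,\mu\le C\nu_0$ for some $C>0$.*

*Proof of Lemma 5.1.* We localize near $\mathcal G$ as in [8, Section 7]. Set $r=-G^{jk}\eta_j\eta_k$, so that
$$
r+p=G^{zz}\zeta^2+2G^{zj}\eta_j\zeta .
$$
On $\operatorname{supp}\mu$, locally, this gives $\zeta^2\lesssim|r|+z^2$ and $\mathrm H_pr=\mathrm H_p(r+p)=O(|\zeta|+z)$. One also has $\mathrm H_pz=O(|\zeta|+z)$.

For $q\in\mathscr C_c^1$, set $q_\varepsilon=q\,\chi(z/\varepsilon)\chi(r/\varepsilon)$. On $\operatorname{supp}q_\varepsilon\cap\operatorname{supp}\mu$ one has $|\zeta|\lesssim\varepsilon^{1/2}$. Hence $\mathrm H_p(q_\varepsilon\zeta)$ is bounded on $\operatorname{supp}\mu$, uniformly in $\varepsilon$. It converges pointwise there to $\mathbf 1_{\mathcal G}\,q\,\mathrm H_p\zeta$. Thus $L(q_\varepsilon)\to\int_{\mathcal G}q\,\mathrm H_p\zeta\,d\mu$, and (5.1) gives $\int_{\mathcal G}q\,d\nu_0=\lim\nu_0(q_\varepsilon)=0$. ∎

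*Proof of Lemma 5.2.* Denote the point by $(y^0,\eta^0)$. Take $w$ of the second type in (4.3), with $q=\psi_1\psi_2$ supported in a neighborhood $V$ of this point. For each $z$, in the norm of $L^2_y$,
$$
\|(hD_j-\eta_j^0)w(z)\|\le\operatorname{diam}(V)\,\|w(z)\|+O(h)\|\psi u_h(z)\| .
$$
Moreover $-\partial_zG^{jk}\eta^0_j\eta^0_k>0$ near $(y^0,0)$. So, for $V$ and $z$ small, there is $c_0>0$, independent of $\psi_1$ and $\psi_2$, such that
$$
-\int\partial_zG^{jk}h\partial_jw\,h\partial_k\bar w\,dy\ge c_0\|w(z)\|^2-O(h)\|\psi u_h(z)\|^2. \tag{5.3}
$$

Let $K\ge1$ be a constant to be fixed. Set $\ell=Kh^{2/3}$, $\chi_\delta=\chi(z/\delta)$, and
$$
f=(1-e^{-z/\ell})\chi_\delta .
$$
Introduce
$$
I=\int\chi_\delta|w|^2,\qquad I_1=\frac1\ell\int e^{-z/\ell}\chi_\delta|h\partial_zw|^2,\qquad I_2=\int f|w|^2,\qquad \Phi=2\int|\chi_\delta'|\,|h\partial_zw|^2 .
$$

One has $1-e^{-z/\ell}\gtrsim1/K$ for $z\ge h^{2/3}$, and $e^{-z/\ell}\gtrsim1$ for $z\le2h^{2/3}$. Therefore
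$$
h^{2/3}\sup_{z\le h^{2/3}}\|w(z)\|^2\lesssim\int_{h^{2/3}<z<2h^{2/3}}|w|^2+h^{4/3}\int_{z<2h^{2/3}}|\partial_zw|^2\lesssim K(I_1+I_2).
$$
It follows that, with an absolute constant $C_1$,
$$
I+h^{2/3}\|w|_0\|^2\le C_1K(I_1+I_2). \tag{5.4}
$$

We now examine each term in (4.5). Note that $f(0)=0$, $0\le f\le1$, and $z|f'|\lesssim1$. For fixed $\delta$, the function $h|f'|+hz|f''|$ tends to $0$ uniformly, and $f''=-\ell^{-2}e^{-z/\ell}\chi_\delta+O(1)$.

- The left-hand side is $R$, by (4.4) and Lemma 4.2.
- The first term on the right is $2I_1-\Phi+R$, by (2.1) and Lemma 4.2.
- The second term is at least $c_0I_2+R$, by (5.3) and Lemma 4.2.
- The third term is at least $-h\ell^{-3/2}(I_1I)^{1/2}+R$. Since $h\ell^{-3/2}=K^{-3/2}$, (5.4) bounds it from below by $-C_1^{1/2}K^{-1}(I_1+I_2)+R$.
- The boundary term is bounded by $h^{1/3}\|w|_0\|\,\|h\partial_zw|_0\|$. This is $o(1)(I_1+I_2)^{1/2}$, by (4.4) and (5.4).

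Fix $K$ large, depending only on $c_0$. Then $I_1+I_2\lesssim\Phi+R$, and (5.4) gives $I\lesssim\Phi+R$. Let $h\to0$ and then $\delta\to0$. With (4.6), (4.7), and (5.1), one finds
$$
\int_{\mathcal G}q^2\,d\mu\le C\int q^2\,d\nu_0 ,
$$
with $C$ independent of $\psi_1$ and $\psi_2$. The inequality thus holds on boxes, and hence on all Borel subsets of $V$. ∎

### 5.3. The observed part of the boundary

Suppose $u_h\to0$ in $L^2_{\rm loc}(W)$. Take $w$ of the second type in (4.3), with $\operatorname{supp}\psi_0\subset W$. Then $w|_0$ and all the traces $h\partial_mw|_0$ tend to $0$ in $L^2$. With $f=\chi_\delta$, identity (4.5) becomes
$$
-\Phi-\int\chi_\delta\,\partial_zG^{mn}h\partial_mw\,h\partial_n\bar w=R .
$$
In the limit, as $\mathrm H_p\zeta=-\partial_zp$, this says $\int(\psi_1\psi_2)^2J^{-1}d\nu=0$. Since $\nu\ge0$, it vanishes above $W$. The proof of Theorem 3.5 is complete. ∎

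## 6. Observability and stabilization

### 6.1. High frequencies

**Proposition 6.1.** *Suppose $(\omega,\Gamma)$ fulfills the GCC in time $T_0$, and $I$ is an open interval of length $T_0$. Under Assumption 3.4, if $u_h\to0$ in $L^2_{\rm loc}(I\times\omega)$ and in $L^2_{\rm loc}(I\times\Gamma)$, then $u_h\to0$ in $L^2_{\rm loc}(\mathcal L)$.*

*Proof.* Consider any semiclassical measure $\mu$ of the sequence. It vanishes above $I\times\omega$.

By Theorem 3.5, $\nu$ vanishes above $I\times\Gamma$. Hence ${}^t\mathrm H_p\mu=0$ above a neighborhood of this set in $\hat{\mathcal L}$. By Theorem 2.1(2), each point of $\operatorname{supp}\mu$ there lies on an integral curve of $\mathrm H_p$ contained in $\operatorname{supp}\mu\subset T^*\mathcal L$. So no nondiffractive point above $I\times\Gamma$ belongs to $\operatorname{supp}\mu$.

By Theorems 3.5 and 2.1(1), $\operatorname{supp}\mu$ is a union of generalized bicharacteristics. The GCC, which is invariant under time translations, then forces $\mu=0$. Formula (4.6) with $q=1$ concludes the proof. ∎

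We also need unique continuation: *a Neumann eigenfunction that vanishes on $\omega\cup\Gamma$ is zero.* Indeed, its extension by zero across $\Gamma$ solves an elliptic equation with Lipschitz coefficients and vanishes on an open set, so [1] applies.

### 6.2. Proof of Theorem 3.2

We follow the dyadic reduction of [5, 15] and the compactness argument of [2]. Write
$$
v=\partial_tu=\sum_{j\in\mathbb Z}c_je^{i\lambda_jt}e_{|j|},
$$
where $(e_j)_{j\geq0}$ is an orthonormal Neumann eigenbasis, $-Ae_j=\lambda_j^2e_j$, and $\lambda_{-j}=-\lambda_j$. Then $E(u)\simeq\|v\|^2:=\sum|c_j|^2$. Denote by $N_I(v)$ the norm of $v$ in $L^2(I\times\omega)\oplus L^2(I\times\Gamma)$.

Take a dyadic partition $\sum_{k\ge0}\varphi_k(\tau)^2=1$, with $\varphi_k$ supported in $\{2^{k-1}\le|\tau|\le2^{k+1}\}$ for $k\geq1$. Set $v_k=\varphi_k(D_t)v$. Fix an interval $I\Subset(0,T)$ of length $T_0$.

One has $\|v_k\|^2_{L^2(I\times\mathcal M)}=(T_0+O(2^{-k}))\|v_k\|^2$. Proposition 6.1 with $a=0$ and $h=2^{-k}$ thus gives, by contradiction,
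$$
\|v_k\|\le CN_I(v_k)\qquad\text{for all large }k\text{ and all }v.
$$

Choose $\theta\in\mathscr C_c^\infty(0,T)$ equal to $1$ on $I$. In $L^2(\mathcal L)\oplus L^2(\partial\mathcal L)$, the commutator $[\theta,\varphi_k(D_t)]v$ is $O(2^{-k/2})\|v\|$. Indeed, the frequencies below $2^{k+3}$ have traces of size $O(2^{k/2})\|v\|$, on which the commutator gains $2^{-k}$. The frequencies of size $2^{k'}$, $k'\geq k+3$, contribute $O(2^{-Mk'})\|v\|$ for every $M$.

Summing over $k\ge k_0$ gives
$$
\sum_{k\ge k_0}\|v_k\|^2\lesssim N_{(0,T)}(v)^2+2^{-k_0}\|v\|^2 .
$$
For $k_0$ large, one obtains a finite rank spectral projector $\Pi$ such that
$$
\|v\|\lesssim N_{(0,T)}(v)+\|\Pi v\|. \tag{6.1}
$$

The space $\mathcal N=\{v;\ N_{(0,T)}(v)=0\}$ is finite dimensional by (6.1). Applying (6.1) in a time $T'\in(T_0,T)$ to difference quotients shows that $\partial_t$ maps $\mathcal N$ into itself. If $\mathcal N\ne\{0\}$, it contains an eigenvector $e^{i\lambda t}e(x)$ of $\partial_t$, which unique continuation excludes.

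Finally, suppose $\|v^n\|=1$ and $N_{(0,T)}(v^n)\to0$. Every weak limit of $v^n$ lies in $\mathcal N=\{0\}$. Hence $\Pi v^n\to0$, which contradicts (6.1). ∎

### 6.3. Proof of Theorem 3.3

The equation generates a contraction semigroup on $(H^1/\mathbb C)\times L^2$, whose generator $\mathcal A$ has compact resolvent. Denote by $\langle\cdot,\cdot\rangle$ the inner product on the boundary. The equation $(i\lambda-\mathcal A)(u,v)=(f_1,f_2)$ reads
$$
i\lambda\nabla u=\nabla v+\nabla f_1,\qquad
(\nabla u,\nabla\phi)+((i\lambda+c)v,\phi)+\langle av,\phi\rangle=(f_2,\phi),\quad\phi\in H^1. \tag{6.2}
$$
For real $\lambda$ it implies
$$
\|\sqrt c\,v\|^2+\|\sqrt a\,v\|^2_{L^2(\partial\mathcal M)}\le\|(f_1,f_2)\|\,\|(u,v)\| .
$$

If $(f_1,f_2)=0$, then $v$ solves the Neumann eigenvalue equation and vanishes on $\{c>0\}\cup\{a>0\}$. So $v=0$, and then $\nabla u=0$. Thus $i\mathbb R$ lies in the resolvent set. By the Gearhart–Prüss theorem [17], it remains to bound the resolvent as $|\lambda|\to\infty$. By conjugation we may take $\lambda=1/h>0$.

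Suppose $\|(u,v)\|=1$ and $(f_1,f_2)\to0$ along a sequence $h\to0$. Then $\sqrt c\,v\to0$ and $\sqrt a\,v|_{\partial\mathcal M}\to0$, and (6.2) gives
$$
(h\nabla v,h\nabla\phi)-(v,\phi)+ih\langle av,\phi\rangle=ih(f_2-cv,\phi)-h(\nabla f_1,h\nabla\phi). \tag{6.3}
$$
The right-hand side is $o(h)\|\phi\|_{H^1_h}$. Let $v_1$ solve the coercive problem with the same right-hand side and with $+(v_1,\phi)$ in place of $-(v,\phi)$. Then $\|v_1\|_{H_h^1}=o(h)$, and $v_0=v-v_1$ solves
$$
-h^2Av_0-v_0=2v_1,\qquad h\partial_{\mathsf n}v_0+iav_0=0 .
$$
The sequence $u_h=e^{it/h}v_0$ fulfills Assumption 3.4 and the hypotheses of Proposition 6.1. Hence $v\to0$ in $L^2$. Then (6.3) with $\phi=v$ gives $h\nabla v\to0$, and (6.2) gives $\nabla u\to0$. This contradicts the normalization. ∎

## 7. Waves trapped by a rough boundary

Here we prove Theorem 3.6. We use polar coordinates $(r,\theta)$ and set $z=1-r$.

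Let $-\sigma<0$ be the first zero of $\mathrm{Ai}'$, and set $\mathsf A(s)=\mathrm{Ai}(s-\sigma)$. Then $\mathsf A'(0)=0$, $\mathsf A(0)\ne0$, and
$$
(-\partial_s^2+s-\sigma)\mathsf A=0,\qquad(-\partial_s^2+s-\sigma)\mathsf A'=-\mathsf A. \tag{7.1}
$$
For $k$ large, set
$$
n=2^k,\qquad \ell=(2n^2)^{-1/3},\qquad \lambda^2=n^2+\sigma\ell^{-2},\qquad \vartheta=\theta-1/k .
$$
In this section $\tilde O(n^s)$ means $O(k^Cn^s)$ for some constant $C$.

### 7.1. The domain

Define
$$
\beta(\theta)=\chi(40k^2\vartheta)\,e^{-k^6\vartheta^2/2},\qquad
b(\theta)=4\sigma\ell k^6\,\vartheta\,\chi(20k^2\vartheta),\qquad
\rho_k(\theta)=\frac{b(\theta)\sin2n\theta}{2n}.
$$
Each derivative of $\beta$ is $\tilde O(1)$, and each derivative of $b$ is $\tilde O(n^{-2/3})$. Where the cutoff in $\beta$ varies, the Gaussian is at most $e^{-k^2/3200}=O(n^{-\infty})$. Therefore
$$
b\beta=-4\sigma\ell\,\beta'+O(n^{-\infty}). \tag{7.2}
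$$

The supports of the functions $\rho_k$ are disjoint and accumulate only at $\theta=0$. One has
$$
\rho_k=\tilde O(n^{-5/3}),\qquad \rho_k'=b\cos2n\theta+\tilde O(n^{-5/3}),\qquad \rho_k''=\tilde O(n^{1/3}).
$$
Hence $\|\rho_k\|_{\mathscr C^{1,\alpha}}=\tilde O(n^{\alpha-2/3})$, which is summable for $\alpha<2/3$. With $k_0$ large, set
$$
\rho=\sum_{k\ge k_0}\rho_k,\qquad\Omega=\{r<1-\rho(\theta)\},\qquad x_0=(1,0).
$$
This domain has the stated regularity.

### 7.2. The quasimodes

Set $u=\chi(kz)(U_0+U_1+U_2)$, with
$$
U_0=\mathsf A(z/\ell)\,\beta\cos n\theta,\qquad
U_1=2n\ell^2\mathsf A'(z/\ell)\,\beta'\sin n\theta,\qquad
U_2=\frac{\mathsf A(0)}{2\sqrt8}\,b\beta\,e^{-\sqrt8\,nz}\sin3n\theta .
$$
The support of $u$ shrinks to $x_0$ as $k\to\infty$. The term $U_0$ dominates, and $\|u\|_{L^2(\Omega)}\simeq k^{-3/2}n^{-1/3}$.

**Lemma 7.1.** *One has $\|(\Delta+\lambda^2)u\|_{L^2(\Omega)}=\tilde O(n^{1/3})$ and $\|\partial_{\mathsf n}u\|_{L^2(\partial\Omega)}=\tilde O(n^{-1/3})$.*

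Before proving the lemma, we deduce the theorem. Set $\|\phi\|_\lambda^2=\|\phi\|^2+\lambda^{-2}\|\nabla\phi\|^2$. The trace inequality gives $\|\phi\|_{L^2(\partial\Omega)}\lesssim\lambda^{1/2}\|\phi\|_\lambda$. Green's formula and Lemma 7.1 then yield
$$
|(\nabla u,\nabla\phi)-\lambda^2(u,\phi)|\le\tilde O(n^{1/3})\,\|\phi\|_\lambda,\qquad\phi\in H^1(\Omega).
$$
Expand $u=\sum c_je_j$ in Neumann eigenfunctions with eigenvalues $\omega_j^2$. By duality,
$$
\lambda^2\sum|c_j|^2(\omega_j-\lambda)^2\le\sum|c_j|^2\,\frac{(\omega_j^2-\lambda^2)^2}{1+\omega_j^2/\lambda^2}=\tilde O(n^{2/3}).
$$
With $\lambda_k=\lambda$ and $u_k=u/\|u\|$, this gives $\|(\sqrt{-\Delta_{\rm N}}-\lambda_k)u_k\|=\tilde O(n^{-1/3})$, which tends to $0$.

The wave with initial data $(0,u_k)$ has energy $1$. Its time derivative is $\cos(t\sqrt{-\Delta_{\rm N}})u_k$, which differs from $\cos(t\lambda_k)u_k$ by $o(1)$ in $L^2$, uniformly on $[0,T]$. Since $u_k=0$ on $\omega$ for large $k$, inequality (3.1) fails. This proves Theorem 3.6. ∎

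*Proof of Lemma 7.1.* The cutoff $\chi(kz)$ only produces errors $O(n^{-\infty})$. One has
$$
-\Delta=-\partial_z^2+(1-z)^{-1}\partial_z-(1-z)^{-2}\partial_\theta^2,
$$
and, with $s=z/\ell$,
$$
n^2(1+2z)-\lambda^2=\ell^{-2}(s-\sigma).
$$
Using (7.1), one finds
$$
(-\Delta-\lambda^2)U_0=2n\,\mathsf A(s)\beta'\sin n\theta+r_0,\qquad
(-\Delta-\lambda^2)U_1=-2n\,\mathsf A(s)\beta'\sin n\theta+r_1 .
$$
The remainders are $\tilde O(n^{2/3})$ times a rapidly decreasing function of $s$. Their $L^2$-norms are thus $\tilde O(n^{1/3})$.

For $U_2$, the leading terms $-8n^2+9n^2-n^2$ cancel. What remains is $\tilde O(n^{2/3})(1+n|z|)e^{-\sqrt8nz}$, whose norm is $\tilde O(n^{1/6})$. This proves the first estimate.

On the boundary $z=\rho(\theta)$, the normal derivative is a bounded multiple of $\partial_zu-(1-\rho)^{-2}\rho'\partial_\theta u$. There $z/\ell=\tilde O(n^{-1})$ and $nz=\tilde O(n^{-2/3})$. Since $\mathsf A'(0)=0$ and $\mathsf A''(0)=-\sigma\mathsf A(0)$,
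$$
\partial_zu=-2n\ell\sigma\,\mathsf A(0)\beta'\sin n\theta-\tfrac n2\,\mathsf A(0)\,b\beta\sin3n\theta+\tilde O(n^{-1/3}).
$$
Moreover $\partial_\theta u=-n\mathsf A(0)\beta\sin n\theta+\tilde O(n^{1/3})$. With $2\cos2n\theta\,\sin n\theta=\sin3n\theta-\sin n\theta$, this gives
$$
-(1-\rho)^{-2}\rho'\partial_\theta u=\tfrac n2\,\mathsf A(0)\,b\beta\,(\sin3n\theta-\sin n\theta)+\tilde O(n^{-1/3}).
$$
In the sum, the terms in $\sin3n\theta$ cancel, and those in $\sin n\theta$ cancel by (7.2). This proves the second estimate. ∎
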